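\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Bounded stress-free inclusions in cubic crystals]{Exact constructions in three-dimensional non-linear elasticity: Bounded stress-free inclusions in cubic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
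We construct bounded, exactly stress-free, piecewise affine inclusions of martensite in austenite in three-dimensional, geometrically non-linear elasticity. They exist for a family of cubic-to-triclinic transformations which realises every triple of principal stretches allowed by the classical necessary conditions. They are obtained from necessary and sufficient conditions for Conti-type constructions in nested bipyramids. These conditions require no symmetry assumption and contain the planar ones of \cite{CDRZZ20} as the case of infinite height. We also treat iterated constructions, a nematic elastomer limit and the linearised problem.
\end{abstract}

\maketitle

\section{Introduction}

This article addresses the question whether a bounded region of martensite, with interfaces of finite area, can sit inside a three-dimensional austenite crystal without causing any stress. In the plane this is known to be possible for special lattice parameters. We first recall the models and the known constructions, and then state our results.

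\subsection{Elastic crystals}

In the theory of Ball and James \cite{BJ87} the austenite corresponds to the energy well $SO(3)$ and the martensite to the wells
\[
K(U,G):=\bigcup_{P\in G}SO(3)\,PUP^T .
\]
Here the stretch tensor $U\neq\Id$ is symmetric and positive definite, and the group $G\subset O(3)$ describes the symmetry of the austenite. For a cubic crystal one takes the group $\Oc$ of the $24$ signed permutation matrices of determinant one.

\begin{defi}
A \emph{stress-free inclusion} for $K=K(U,G)$ is a Lipschitz map $u:\R^3\to\R^3$ such that $u(x)=x$ outside a bounded set, $\nabla u\in BV_{loc}$, $\nabla u\in SO(3)\cup K$ almost everywhere, and $\{\nabla u\in K\}$ has positive measure.
\end{defi}

Such an inclusion is a nucleus without elastic energy, which suggests low hysteresis. The $BV$ condition expresses that the surface energy is finite. It distinguishes the problem from the one solved by convex integration, for instance in \cite{CDK07}.

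Planar inclusions were found by Conti, Klar and Zwicknagl \cite{CKZ17}, who built on a construction of Conti \cite{C08}. Cesana, Della Porta, R\"uland, Zillinger and Zwicknagl \cite{CDRZZ20} then derived necessary and sufficient conditions for inclusions consisting of $2n$ triangles between two concentric regular $n$-gons. These inclusions give the optimal energy scaling in \cite{GRTZ24}.

In three dimensions, two constructions with nested tetrahedra are examined in \cite[Section 4]{CDRZZ20}, and numerical computations show that both fail. The cofactor conditions allow martensite to nucleate without stress at the boundary of a specimen \cite[Section 6]{CSDJ13}, and stronger compatibility conditions lead to further zero-energy patterns \cite{TD25}. Most recently, Tahseen and Dabade \cite{TD26} obtained nuclei for cubic-to-monoclinic and cubic-to-triclinic transformations which are closed in one plane. They are invariant along the shear direction and hence unbounded. To the best of our knowledge, no bounded example has been given for any crystal in three dimensions.

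\subsection{Nematic elastomers}

The energies for nematic elastomers studied in \cite{ADD15} vanish on all orientation-preserving matrices with three prescribed singular values. This is the case $G=O(3)$. As in \cite{CDRZZ20}, we treat it together with that of crystals. For $\lambda>1$ we denote by $K_\infty(\lambda)$ the set of matrices with determinant one and singular values $\lambda^{-1},1,\lambda$. Throughout,
\begin{equation}\label{eq:Sk}
k:=\frac{\lambda^2-1}{\lambda^2+1}\in(0,1),\qquad S:=\lambda-\frac1\lambda=\frac{2k}{\sqrt{1-k^2}} .
\end{equation}

\subsection{Main results}

For $b>0$ and $a=b+1$ we define a stretch tensor $U_b$ by
\begin{equation}\label{eq:Ub}
U_b^{-2}=\Id+\frac{ab}{1+ab}\begin{pmatrix}2ab&b&a\\ b&0&1\\ a&1&0\end{pmatrix}.
\end{equation}
We shall see that the eigenvalues of $U_b$ are $\lambda^{-1},1,\lambda$, where $S^2=2a^2b^2/(1+ab)$.

\begin{thm}\label{thm:exist}
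For every $b>0$ the cubic-to-triclinic wells $K(U_b,\Oc)$ admit a stress-free inclusion. It is a piecewise affine homeomorphism of $\R^3$. Its martensitic part consists of $16$ tetrahedra and uses $8$ of the $24$ variants.

Moreover, for numbers $0<\lambda_1\le\lambda_2\le\lambda_3$, not all equal to one, the following are equivalent:
\begin{itemize}
\item[(i)] they are the eigenvalues of some $U$ such that $K(U,G)$ admits a stress-free inclusion for some group $G\subset O(3)$;
\item[(ii)] $\lambda_2=1$ and $\lambda_1\lambda_3=1$;
\item[(iii)] they are the eigenvalues of $U_b$ for some $b>0$.
\end{itemize}
\end{thm}

The conditions in (ii) are classical, see \cite{BJ87,B92}. The new statement is that there is no other restriction on the principal stretches, even for cubic crystals. In particular, the transformation strain can be arbitrarily small.

The inclusions come from a classification. We take a ring of $2n$ triangles between two \emph{arbitrary} convex $n$-gons and join it to two apices, one on each side of its plane. We then look for a deformation which is the identity outside the outer bipyramid, a rotation on the inner one, and affine with gradient in $K(U,G)$ on each of the $4n$ tetrahedra in between. Prisms over the ring are included as bipyramids of height $h=\infty$. Section \ref{sec:setup} gives the precise problem.

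\begin{thm}\label{thm:class}
Let $n\ge3$.
\begin{itemize}
\item[(a)] The problem has a solution for some $U\ne\Id$ and some $G$ if and only if the following holds. Both polygons are regular and centred at the origin, with inradii $d_I<d_E$. The apices are $\pm he_3$, where $h\in(0,\infty]$. The angle $\vartheta$ between an inner vertex and the nearest edge normal of the outer polygon satisfies
\begin{equation}\label{eq:main}
0<\vartheta<\frac\pi n,\qquad \cos\vartheta=\cos\frac\pi n\,\cosh\tau,\qquad \tau:=\arsinh\frac h{d_I}-\arsinh\frac h{d_E},
\end{equation}
where $\tau:=\log(d_E/d_I)$ if $h=\infty$. In this case $U$ has the eigenvalues $\lambda^{-1},1,\lambda$ determined by
\begin{equation}\label{eq:k}
\sin\vartheta=k\sin\frac\pi n .
\end{equation}
\item[(b)] Assume the conditions in (a). If $h=\infty$, then $G$ can be chosen dihedral. If $h<\infty$, then $G$ can be chosen finite if and only if
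\begin{equation}\label{eq:cubic}
n=4\qquad\text{and}\qquad h^2=k\,d_Ed_I .
\end{equation}
In that case, for every finite choice of $G$ and in suitable coordinates, $\{(\det P)P:P\in G\}=\Oc$ and $U$ is a variant of some $U_b$.
\end{itemize}
\end{thm}

Let us comment on these results.
\begin{itemize}
\item For $h=\infty$ and $\vartheta=\frac\pi n(1-2\alpha)$, condition \eqref{eq:main} is the relation between the radii in \cite[Propositions 2.3 and 2.5]{CDRZZ20}. There the polygons are assumed to be regular and concentric, whereas here this is a conclusion.
\item The planar ring is taken from \cite{C08,CKZ17,CDRZZ20}. Lifting a planar map by adding two apices is also a known device in convex integration, cf.\ \cite{C08,RZZ18}, where the gradients need only be close to prescribed ones. Our contribution is that they can be placed exactly on symmetry-related wells, and the determination of all cases in which this happens.
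\item Theorem \ref{thm:exist} characterises the possible eigenvalues of $U$ without any ansatz. We do not determine all possible orientations of its eigenvectors, and the uniqueness in Theorem \ref{thm:class}(b) concerns bipyramids only.
\end{itemize}

\subsection{Organisation of the article}

Sections \ref{sec:setup}--\ref{sec:suff} contain the proofs of both theorems, except for a lemma on finite rotation groups which is proved in Appendix \ref{app}. In Section \ref{sec:iter} we iterate the construction and transform any Lipschitz domain completely, with fractional Sobolev regularity of the gradient. Section \ref{sec:limit} treats the limit $n\to\infty$, Section \ref{sec:lin} the linearisation and Section \ref{sec:high} higher dimensions.

\section{The non-linear construction in a bipyramid}

\subsection{Set-up and problem formulation}\label{sec:setup}

We call $e_3$ vertical and write $x'=x-x_3e_3$ for the horizontal part of $x$. The rotation about $e_3$ by the angle $\varphi$ is $R_\varphi$, and $x^\perp:=R_{\pi/2}x$ for horizontal $x$. We abbreviate $c:=\cos(\pi/n)$.

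\begin{defi}
Let $\omega^E,\omega^I$ be closed convex $n$-gons in $\{x_3=0\}$ with $0\in\inte\omega^I$ and $\omega^I\subset\inte\omega^E$. Let their vertices $E_j$ and $I_j$, $j\in\Z/n\Z$, be numbered counterclockwise. Assume that the triangles
\[
T_j^E=\conv\{E_j,E_{j+1},I_j\},\qquad T_j^I=\conv\{I_j,I_{j+1},E_{j+1}\}
\]
are non-degenerate and triangulate the ring between the polygons.

A \emph{bipyramid configuration} is given by two further points $A^\pm$ with $\pm A^\pm_3>0$ and $0\in[A^-,A^+]$. We set $\Omega^E=\conv(\omega^E\cup\{A^+,A^-\})$ and define $\Omega^I$ likewise. The \emph{cells} are the tetrahedra $\conv(T\cup\{A^\pm\})$, where $T$ is one of the triangles. In the \emph{prism configuration}, $\Omega^E$, $\Omega^I$ and the cells are instead the infinite vertical prisms over $\omega^E$, $\omega^I$ and the triangles. Cells over $T_j^E$ are called outer, and cells over $T_j^I$ inner.
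\end{defi}

\noindent\textbf{Problem.} Find a continuous map $u:\R^3\to\R^3$ such that
\begin{itemize}
\item[(i)] $u(x)=x$ outside $\Omega^E$;
\item[(ii)] $u(x)=R_*x$ in $\Omega^I$ for some $R_*\in SO(3)$;
\item[(iii)] on each cell, $u$ is affine and $\nabla u\in K(U,G)$.
\end{itemize}

We use two elementary facts. First, by the polar decomposition, a matrix $F$ with $\det F>0$ lies in $K(U,G)$ if and only if $F^TF=PU^2P^T$ for some $P\in G$. Second, if $|t|=1$ and $t\cdot g=0$, then the simple shear $\Id-t\otimes g$ lies in $K_\infty(\lambda)$ if and only if $|g|=S$.

\subsection{Necessary conditions}

We begin with the consequences of having the same singular values in all cells.

\begin{prop}\label{prop:nec}
Suppose that the problem has a solution with $U\neq\Id$. Then $A^\pm=\pm he_3$ in the bipyramid case, and we set $h=\infty$ in the prism case. Up to a reflection in a vertical plane and relabelling, $R_*=R_{2\vartheta}$ and
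\begin{equation}\label{eq:reg}
E_j=\frac{d_E}{c}R_{(2j-1)\pi/n}\,\nu_0,\qquad I_j=\frac{d_I}{c}R_{2j\pi/n-\vartheta}\,\nu_0
\end{equation}
for a horizontal unit vector $\nu_0$. Moreover \eqref{eq:main} holds, and $U$ has the eigenvalues $\lambda^{-1},1,\lambda$ given by \eqref{eq:k}.
\end{prop}

\begin{proof}
\emph{Step 1: The axis of rotation.} We have $R_*\ne\Id$, since otherwise $u$ would be the identity. In the bipyramid case $R_*$ fixes $A^\pm$. In the prism case every cell contains a vertical line which is fixed pointwise. Hence $\partial_3u=e_3$, $R_*e_3=e_3$ and $u_3=x_3$, so that $u$ is a planar map. In both cases $\det U=1$, because the determinant is a null Lagrangian.

On a cell over $T_j^E$,
\begin{equation}\label{eq:ell}
u(x)=x+\ell(x)(R_*I_j-I_j),
\end{equation}
where $\ell$ is affine, vanishes on the face contained in $\partial\Omega^E$, and $\ell(I_j)=1$. The vector $R_*I_j-I_j$ is not zero, and $\det\nabla u=1$ means that it is parallel to this face. In the bipyramid case this applies to two non-coplanar faces through $E_j$ and $E_{j+1}$. In the prism case the vector is horizontal. Thus it is always parallel to $E_{j+1}-E_j$.

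It follows that the axis of $R_*$ is orthogonal to all edges of $\omega^E$. Therefore $A^\pm=\pm h_\pm e_3$, where we put $h_\pm=\infty$ for prisms. After a reflection, $R_*=R_{2\vartheta}$ with $0<\vartheta\le\pi/2$. Applying the same argument to $R_*^Tu$ on the inner cells shows that $R_*^TE_{j+1}-E_{j+1}$ is parallel to $I_{j+1}-I_j$.

\emph{Step 2: The gradients.} Let $\nu_j^E$ and $\nu_j^I$ be the outer unit normals of the edges $[E_j,E_{j+1}]$ and $[I_j,I_{j+1}]$. Let $d_j^E,d_j^I>0$ be the distances of their lines from the origin. For horizontal $x$ we have $R_{\pm2\vartheta}x-x=\pm2\sin\vartheta\,(R_{\pm\vartheta}x)^\perp$. Step 1 thus says that $R_\vartheta I_j\parallel\nu_j^E$ and $R_{-\vartheta}E_{j+1}\parallel\nu_j^I$, that is,
\[
E_j\cdot R_\vartheta I_j=E_{j+1}\cdot R_\vartheta I_j=E_{j+1}\cdot R_\vartheta I_{j+1}.
\]
The common value $\beta$ is therefore independent of $j$, and
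\begin{equation}\label{eq:polar}
R_\vartheta I_j=\frac{\beta}{d_j^E}\nu_j^E,\qquad R_{-\vartheta}E_{j+1}=\frac\beta{d_j^I}\nu_j^I .
\end{equation}
Set $\gamma:=\beta\cos\vartheta$. The inequalities $E_{j+1}\cdot\nu_j^I>d_j^I$ and $I_j\cdot\nu_j^E<d_j^E$ become
\begin{equation}\label{eq:order}
(d_j^I)^2<\gamma<(d_j^E)^2 .
\end{equation}
In particular $\vartheta<\pi/2$ and $\beta>0$.

For a given cell, let $\nu$ and $d$ be the normal and distance of the corresponding edge, and let $t:=\nu^\perp$. The function in \eqref{eq:ell} is
\[
\ell(x)=\frac{d-\nu\cdot x\mp d\,x_3/h_\pm}{d-\gamma/d},
\]
where the upper sign refers to the upper cell. The analogous function for $R_*^Tu$ on an inner cell is given by the same expression. Hence $\nabla u$ on outer cells, and $R_*^T\nabla u$ on inner cells, equal
\begin{equation}\label{eq:shear}
\Id-t\otimes g,\qquad g=\frac{2\gamma\tan\vartheta}{|d^2-\gamma|}\Bigl(\nu\pm\frac d{h_\pm}e_3\Bigr).
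\end{equation}

\emph{Step 3: The polygons are regular.} The matrices \eqref{eq:shear} are simple shears. So $U$ has eigenvalues $\lambda^{-1},1,\lambda$, and $|g|=S$ in every cell. Comparing an upper with a lower cell gives $h_+=h_-=:h$. All the numbers $(d_j^E)^2$ and $(d_j^I)^2$ solve the quadratic equation
\[
S^2(X-\gamma)^2=4\gamma^2\tan^2\vartheta\,(1+X/h^2).
\]
By \eqref{eq:order} it has one root on each side of $\gamma$. Thus $d_j^E=d_E$ and $d_j^I=d_I$ for all $j$. By \eqref{eq:polar} the $E_j$ lie on a circle about the origin. All edges have the same distance from the origin, so $\omega^E$ is regular. Its circumradius is $\beta/d_I=d_E/c$, and \eqref{eq:reg} follows from \eqref{eq:polar}.

\emph{Step 4: The radii.} Put $\eta:=\cos\vartheta/c$, so that $\gamma=\eta d_Ed_I$. For $h<\infty$ define $0<\xi_E<\xi_I$ by
\[
\sinh\xi_E=h/d_E,\qquad\sinh\xi_I=h/d_I .
\]
Then $\tau=\xi_I-\xi_E$, and the values of $|g|$ on outer and inner cells are
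\begin{equation}\label{eq:two}
\frac{2\eta\tan\vartheta\,\cosh\xi_E}{\sinh\xi_I-\eta\sinh\xi_E}\qquad\text{and}\qquad\frac{2\eta\tan\vartheta\,\cosh\xi_I}{\eta\sinh\xi_I-\sinh\xi_E}.
\end{equation}
They agree if and only if $\eta\sinh(\xi_I+\xi_E)=\frac12(\sinh2\xi_I+\sinh2\xi_E)$, which means $\eta=\cosh\tau$. Since then $\cos\vartheta>c$, we obtain \eqref{eq:main}. The denominators in \eqref{eq:two} become $\sinh\tau\cosh\xi_E$ and $\sinh\tau\cosh\xi_I$, so that
\begin{equation}\label{eq:S}
S=2\tan\vartheta\coth\tau .
\end{equation}
For $h=\infty$ the two values are $2\eta\tan\vartheta/(e^\tau-\eta)$ and $2\eta\tan\vartheta/(\eta-e^{-\tau})$, with the same conclusions. Finally,
\[
\frac1{k^2}=1+\frac4{S^2}=1+\frac{\cos^2\vartheta-c^2}{\sin^2\vartheta}=\frac{\sin^2(\pi/n)}{\sin^2\vartheta},
\]
which is \eqref{eq:k}.
\end{proof}

We next describe the set $\Cc$ of the tensors $C=\nabla u^T\nabla u$ on the cells, for $h<\infty$. Let $\xi$ stand for $\xi_E$ on outer cells and for $\xi_I$ on inner cells. Then $g=S(\sinh\xi\,\nu\pm e_3)/\cosh\xi$. Since $C^{-1}=(\Id+t\otimes g)(\Id+g\otimes t)$, we find
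\begin{equation}\label{eq:C}
C^{-1}=\Id+\frac{2k}{1-k^2}(t\otimes m+m\otimes t),\qquad m=kt+\sqrt{1-k^2}\,\frac{\sinh\xi\,\nu\pm e_3}{\cosh\xi}.
\end{equation}
Here $|m|=1$ and $t\cdot m=k$. The unit eigenvectors $v$ of $C$ are parallel to $t+m$, $t-m$ and $t\times m$. In this order they satisfy
\begin{equation}\label{eq:v3}
v_3^2=\frac{1-k}{2\cosh^2\xi},\qquad v_3^2=\frac{1+k}{2\cosh^2\xi},\qquad v_3^2=\tanh^2\xi .
\end{equation}
Also $C_{33}=1+S^2/\cosh^2\xi$, and the reflection in $\{x_3=0\}$ equals $-R_\pi$. We obtain three properties:
\begin{itemize}
\item[(P1)] Each $C\in\Cc$ has simple eigenvalues, and none of its eigenvectors is horizontal or vertical.
\item[(P2)] The trace is constant on $\Cc$, but $C_{33}$ differs between outer and inner cells.
\item[(P3)] $\Cc$ is invariant under conjugation by $R_{2\pi/n}$ and by $R_\pi$.
\end{itemize}
From now on, the subscripts $E$ and $I$ on $C,\nu,t,m$ refer to the upper cells over $T_0^E$ and $T_0^I$. By \eqref{eq:reg}, $\nu_I=R_{\pi/n-\vartheta}\,\nu_E$.

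\begin{lem}\label{lem:four}
Let $n=4$ and $h<\infty$, assume \eqref{eq:main} and \eqref{eq:k}, and set $a:=\frac S2\coth\xi_E$, $b:=\frac S2\coth\xi_I$. The following are equivalent:
\begin{itemize}
\item[(1)] $m_E'$ and $m_I'$ are parallel or orthogonal;
\item[(2)] $m_E'$ and $m_I'$ point in the same direction;
\item[(3)] $a-b=1$;
\item[(4)] $h^2=k\,d_Ed_I$.
\end{itemize}
If they hold, then
\begin{equation}\label{eq:ab}
\cot\vartheta=1+\frac2{ab},\qquad S^2=\frac{2a^2b^2}{1+ab},\qquad k^2=\frac{a^2b^2}{(1+a^2)(1+b^2)} .
\end{equation}
\end{lem}

\begin{proof}
Let $y:=\cot\vartheta>1$ and $q:=a-b>0$. From $\sin^2\vartheta=k^2/2$ we get
\begin{equation}\label{eq:n4}
y^2-1=\frac8{S^2},\qquad \sinh\tau=\sqrt{1-k^2}.
\end{equation}
Hence
\[
q=\frac{S\sinh\tau}{2\sinh\xi_E\sinh\xi_I}=\frac{k\,d_Ed_I}{h^2},
\]
so (3) and (4) are equivalent. The subtraction formula for $\coth$ and \eqref{eq:S} give $ab-S^2/4=\frac S2q\coth\tau=\frac{S^2}4qy$. Therefore
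\begin{equation}\label{eq:prod}
ab=\frac{2(1+qy)}{y^2-1}.
\end{equation}
By \eqref{eq:C}, $m_E'$ and $m_I'$ are positive multiples of $\nu_E+at_E$ and $\nu_I+bt_I$. So (1) says that $\arctan a-\arctan b$ and $\frac\pi4-\vartheta$ agree modulo $\frac\pi2$, and (2) says that they agree modulo $2\pi$. Both numbers lie in $(0,\frac\pi2)$. Thus (1) and (2) are each equivalent to
\[
\frac q{1+ab}=\frac{y-1}{y+1}.
\]
By \eqref{eq:prod} this reads $q(y+1)^2=y^2+1+2qy$, that is, $q=1$.

For $q=1$, \eqref{eq:prod} gives $ab=2/(y-1)$. The remaining formulas follow from \eqref{eq:n4}, from $k^{-2}=1+4S^{-2}$ and from $(1+a^2)(1+b^2)=(1+ab)^2+1$.
\end{proof}

\begin{prop}\label{prop:finite}
If $h<\infty$ and the problem has a solution with $U\ne\Id$ and a finite group $G$, then \eqref{eq:cubic} holds.
\end{prop}

\begin{proof}
By Lemma \ref{lem:group} in the appendix, $n=4$ and $\Cc$ lies in one orbit of an octahedral group $\Gamma$ for which $e_3$ is a fourfold axis. Choose $P\in\Gamma$ with $C_I=PC_EP^T$. By (P2), $Pe_3\neq\pm e_3$. Hence $Pe_3$ and $P^Te_3$ are horizontal fourfold axes, and so they are parallel or orthogonal.

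The quadratic form of $C^{-1}-\Id$ vanishes exactly on the two planes with normals $t$ and $m$. Therefore $P$ maps the pair of lines $\{\R t_E,\R m_E\}$ to $\{\R t_I,\R m_I\}$. If $Pt_E=\pm t_I$, then $t_E\perp P^Te_3$ and $t_I\perp Pe_3$. This would make $t_E$ and $t_I$ parallel or orthogonal, but they enclose the angle $\frac\pi4-\vartheta\in(0,\frac\pi4)$. Thus $Pt_E=\pm m_I$ and $Pm_E=\pm t_I$. It follows that $m_E'\perp P^Te_3$ and $m_I'\perp Pe_3$, which gives condition (1) of Lemma \ref{lem:four}.
\end{proof}

\subsection{Sufficient conditions}\label{sec:suff}

\begin{prop}\label{prop:suff}
Let $n\geq3$, $h\in(0,\infty]$, $0<d_I<d_E$ and $\vartheta$ satisfy \eqref{eq:main}. Then the points \eqref{eq:reg}, with the apices $\pm he_3$ if $h<\infty$, form a configuration. The problem is solved by a piecewise affine homeomorphism $u$ with $R_*=R_{2\vartheta}$ and $\nabla u\in K_\infty(\lambda)$ on the cells, where $\lambda$ is given by \eqref{eq:k}.
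\end{prop}

\begin{proof}
The relations \eqref{eq:polar} hold with $\beta=d_Ed_I/c$. By \eqref{eq:main} the denominators in Step 4 above are positive, and this is equivalent to \eqref{eq:order}. Since $|\vartheta|<\pi/n$, the point $I_j$ therefore lies in the interior of $\conv\{0,E_j,E_{j+1}\}$. Likewise, $E_{j+1}$ lies in the open sector spanned by $I_j$ and $I_{j+1}$, beyond their common edge. The star-shaped polygon $E_0I_0E_1I_1\dots$ is thus obtained both by removing the $T_j^E$ from $\omega^E$ and by adding the $T_j^I$ to $\omega^I$. So the triangles triangulate the ring.

The same argument applies with $-\vartheta$ in place of $\vartheta$, that is, with $R_{2\vartheta}I_j$ in place of $I_j$. Let $u$ be the cellwise affine homeomorphism between the two configurations which fixes the $E_j$, preserves $x_3$, fixes the apices if $h<\infty$, and sends $I_j$ to $R_{2\vartheta}I_j$. It extends continuously by the identity outside $\Omega^E$ and by $R_{2\vartheta}$ in $\Omega^I$. By \eqref{eq:polar} its gradients are given by \eqref{eq:shear}. Step 4 shows that $|g|=S$ in every cell.
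\end{proof}

\begin{prop}\label{prop:cubic}
If in addition \eqref{eq:cubic} holds, then after a rotation of the coordinates about $e_3$ we have $\nabla u\in K(U_b,\Oc)$ on all cells, with $b$ as in Lemma \ref{lem:four}. The tensor $U_b$ has $24$ variants, of which $8$ occur. Every $b>0$ arises in this way.
\end{prop}

\begin{proof}
By Lemma \ref{lem:four}, $a=b+1$, and we may assume that $\nu_E+at_E$ and $\nu_I+bt_I$ are positive multiples of $e_1$. This determines $t_E$ and $t_I$. The unit vectors $m_E$ and $m_I$ have second component zero and third component positive, and they satisfy $t\cdot m=k$. By \eqref{eq:ab},
\[
t_E=\frac{(a,1,0)}{\sqrt{1+a^2}},\quad m_E=\frac{(b,0,1)}{\sqrt{1+b^2}},\qquad t_I=\frac{(b,1,0)}{\sqrt{1+b^2}},\quad m_I=\frac{(a,0,1)}{\sqrt{1+a^2}} .
\]
Moreover,
\[
\frac{2k}{(1-k^2)\sqrt{(1+a^2)(1+b^2)}}=\frac{S^2}{2ab}=\frac{ab}{1+ab}.
\]
Thus \eqref{eq:C} gives $C_E=U_b^2$ and $C_I=\Pi C_E\Pi$, where $\Pi$ exchanges $x_2$ and $x_3$. Note that $-\Pi\in\Oc$. The tensors on all other cells are conjugates of these two by powers of $R_{\pi/2}\in\Oc$.

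Let $P\in\Oc$ commute with the matrix in \eqref{eq:Ub}. The diagonal entries force $P$ to preserve the first axis. Since $a\neq b$, it also preserves the other two. All off-diagonal entries are non-zero, so $P=\Id$. Hence there are $24$ variants, and the eight just listed are distinct.

Finally, for $n=4$ any $k\in(0,1)$ determines $\vartheta$ and $\tau>0$ through \eqref{eq:k} and \eqref{eq:main}. Condition \eqref{eq:cubic} reads $\sinh\xi_E\sinh(\xi_E+\tau)=k$, which has exactly one solution $\xi_E>0$. The map $b\mapsto2a^2b^2/(1+ab)$, with $a=b+1$, is an increasing bijection of $(0,\infty)$. By \eqref{eq:ab}, every $b$ is therefore attained.
\end{proof}

\begin{rmk}\label{rmk:explicit}
For $h=1$, Lemma \ref{lem:four} gives $d_E=\sqrt{1+a^2}/b$ and $d_I=\sqrt{1+b^2}/a$. The vertices of the two squares are the images under powers of $R_{\pi/2}$ of
\[
E_1=(1+2/b,\,-1,\,0),\qquad I_0=(2/a-1,\,-1,\,0).
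\]
The case $b=1$ is easily checked by hand. The core is the regular octahedron $|x_1|+|x_2|+|x_3|\le1$. It is rotated by the angle with cosine $3/5$ and sine $4/5$, and $E_1=(3,-1,0)$. The shears \eqref{eq:shear} on the upper cells over $T_0^E$ and $T_0^I$ are
\[
\Id-\tfrac2{15}(2,1,0)\otimes(1,-2,5),\qquad \Id-\tfrac23(1,1,0)\otimes(1,-1,1),
\]
and
\[
C_E=\frac19\begin{pmatrix}5&2&-8\\2&17&-14\\-8&-14&29\end{pmatrix},\qquad C_I=\frac19\begin{pmatrix}5&-8&2\\-8&29&-14\\2&-14&17\end{pmatrix}.
\]
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Part (a) follows from Propositions \ref{prop:nec} and \ref{prop:suff}.

If $h=\infty$, then \eqref{eq:shear} gives $C_I=R_\psi C_ER_\psi^T$ with $\psi=\frac\pi n-\vartheta$. Since $C_Ee_3=e_3$, the tensor $C_E$ commutes with a reflection $\Sigma$ in a vertical plane. So all tensors lie in one orbit of the dihedral group generated by $R_\psi\Sigma$ and $R_{2\pi/n}$.

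If $h<\infty$, the equivalence in (b) follows from Propositions \ref{prop:finite} and \ref{prop:cubic}. The group $\Gamma$ in the proof of Proposition \ref{prop:finite} has the fourfold axes $e_3$ and $m_E'$. Hence $\Gamma=\Oc$ in the coordinates of Proposition \ref{prop:cubic}. As $U_b$ has trivial stabiliser in $\Oc$, the subgroup $\{(\det P)P:P\in G\}$ of $\Gamma$ must contain $R_{\pi/2}$ and $-\Pi$. These two rotations generate $\Oc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Propositions \ref{prop:suff} and \ref{prop:cubic} give the existence statement and (iii)$\Rightarrow$(i). They also give (ii)$\Rightarrow$(iii), since every $k\in(0,1)$ occurs. We recall the standard argument for (i)$\Rightarrow$(ii).

Let $u$ be a stress-free inclusion. From $\int(\det\nabla u-1)\,dx=0$ we get $\det U=1$. Choose a Lipschitz function $\Phi$ which equals $0$ on $SO(3)$ and $1$ on the compact set $K(U,O(3))$. Then $\Phi(\nabla u)\in BV$ is the indicator function of a bounded set of positive measure. The reduced boundary of this set has positive area, and $\nabla u$ has no approximate limit at its points. By the Federer--Vol'pert theorem \cite[Theorem 3.78]{AFP00}, $\mathcal H^2$-almost every such point is a jump point of $\nabla u$. There, one trace lies in $SO(3)$ and the other, $F$, in $K(U,O(3))$. A blow-up of $u$ is a Lipschitz map whose gradient equals these traces on two half-spaces. So the traces agree on a plane, on which $|Fx|=|x|$. The min-max principle now yields $\lambda_2=1$.
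\end{proof}

\begin{rmk}
For $K=K(U_b,\Oc)$ consider the nucleation energy
\[
\int_M\dist^2(\nabla u,K)\,dx+\int_{\R^3\setminus M}\dist^2(\nabla u,SO(3))\,dx+\epsilon\bigl(\operatorname{Per}(M)+|D^2u|(\R^3)\bigr).
\]
Its infimum over all $u$ and all sets $M$ of volume $V$ is comparable to $\epsilon V^{2/3}$ for all $V,\epsilon>0$, with constants depending only on $b$. The upper bound follows by rescaling the inclusion, and the lower bound from the isoperimetric inequality. For the linearised cubic-to-tetragonal transformation, in contrast, the energy of large nuclei grows like $V^{9/11}$ \cite{KKO13}.
\end{rmk}

\subsection{Iteration of the construction}\label{sec:iter}

The remaining austenite is moved rigidly, so further inclusions can be placed in it. Fractional regularity for iterations of this kind was established in \cite{RZZ18} and, for the planar non-linear two-well problem, in \cite{DR19}. With an exact building block, a short argument gives such a result for a non-linear multi-well problem in three dimensions.

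\begin{prop}
For every $b>0$ there is $\sigma\in(0,1)$ with the following property. For every bounded Lipschitz domain $D\subset\R^3$ there is a bi-Lipschitz homeomorphism $w$ of $\R^3$ with $w(x)=x$ outside $D$,
\[
\nabla w\in K(U_b,\Oc)\ \text{ a.e. in }D,\qquad \nabla w-\Id\in W^{\sigma/p,p}(\R^3)\ \text{ for all }p\in[1,\infty).
\]
\end{prop}

\begin{proof}
Write $K=K(U_b,\Oc)$. Rescale and translate the inclusion $u$ so that it lies in $Z=(0,1)^3$. Up to a null set, the complement of the cells in $Z$ is the disjoint union of its maximal open dyadic cubes $Z_i=z_i+l_iZ$. Its boundary lies in finitely many planes, so there are $O(l^{-2})$ such cubes of side $l$. Hence $\sum l_i^{3-\sigma}<\infty$ for $\sigma<1$. Since $\sum l_i^3<1$, we can fix $\sigma\in(0,1)$ with $\rho:=\sum l_i^{3-\sigma}<1$.

Let $w_0$ be the identity. Define
\[
w_{j+1}(x):=u\Bigl(z_i+l_iw_j\Bigl(\frac{x-z_i}{l_i}\Bigr)\Bigr)\quad\text{for }x\in Z_i,
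\]
and $w_{j+1}:=u$ elsewhere. On $Z_i$ the gradient of $u$ is a constant rotation $Q_i$. By induction, $w_j$ is a bi-Lipschitz homeomorphism which equals the identity outside $Z$ and satisfies $\nabla w_j\in SO(3)\cup K$ almost everywhere. In particular $w_j$ and $w_j^{-1}$ are $\lambda$-Lipschitz. The set $Z\cap\{\nabla w_j\in SO(3)\}$ has measure $(\sum l_i^3)^j$.

The differences $f_j:=\nabla w_{j+1}-\nabla w_j$ satisfy $f_{j+1}=\sum_iQ_if_j((\cdot-z_i)/l_i)$. Scaling and the triangle inequality give
\[
\|f_{j+1}\|_{W^{\sigma,1}(\R^3)}\le\rho\,\|f_j\|_{W^{\sigma,1}(\R^3)} .
\]
Moreover $f_0\in BV(\R^3)\subset W^{\sigma,1}(\R^3)$. So $w_j$ converges uniformly to a bi-Lipschitz homeomorphism $w_\infty$ with $\nabla w_\infty-\Id\in W^{\sigma,1}$ and $\nabla w_\infty\in K$ almost everywhere in $Z$.

Now place a rescaled copy of $w_\infty$ in every maximal dyadic cube of $D$. As $\partial D$ is Lipschitz, the side lengths again satisfy $\sum l^{3-\sigma}<\infty$. This proves the claim for $p=1$. The general case follows from $[f]_{W^{\sigma/p,p}}^p\le(2\|f\|_\infty)^{p-1}[f]_{W^{\sigma,1}}$.
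\end{proof}

\subsection{The limit $n\to\infty$}\label{sec:limit}

For the wells $K_\infty(\lambda)$ one can also nest layers with common apices, as is done for planar layers in \cite{CDRZZ20}. Fix $\lambda>1$ and $\xi_0>0$, and let $\vartheta_n,\tau_n$ be given by \eqref{eq:k} and \eqref{eq:main}. For $j\geq0$ let $\Omega_{n,j}$ be a bipyramid with apices $\pm e_3$ over a centred regular $n$-gon of inradius $1/\sinh(\xi_0+j\tau_n)$. Each is rotated by $\frac\pi n-\vartheta_n$ relative to its predecessor.

Proposition \ref{prop:suff} provides a map $u_{n,j}$ for the pair $\Omega_{n,j},\Omega_{n,j+1}$. Set $u_n:=R_{2j\vartheta_n}u_{n,j}$ on $\Omega_{n,j}\setminus\Omega_{n,j+1}$, and $u_n(x):=x$ elsewhere. For $x'\ne0$ let
\[
\xi(x):=\arsinh\frac{1-|x_3|}{|x'|},\qquad u_\infty(x):=R_{S(\xi(x)-\xi_0)_+}\,x .
\]

\begin{prop}
Each $u_n$ is a stress-free inclusion with $\nabla u_n\in K_\infty(\lambda)$ almost everywhere in $\Omega_{n,0}$. As $n\to\infty$, $u_n\to u_\infty$ in $W^{1,p}_{loc}(\R^3)$ for all $p<\infty$. Moreover $\nabla u_\infty\in K_\infty(\lambda)$ almost everywhere in the double cone $\{\xi>\xi_0\}$.
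\end{prop}

\begin{proof}
Stopping after finitely many layers and extending by a rotation gives $\lambda$-Lipschitz maps which converge pointwise to $u_n$. For fixed $n$, the interfaces of the $j$-th layer have area $O(e^{-j\tau_n})$. Hence $\nabla u_n\in BV_{loc}$, and the first claim follows.

We have $\vartheta_n,\tau_n\to0$ and, by \eqref{eq:S}, $2\vartheta_n/\tau_n\to S$. Let $\xi(x)>\xi_0$, and let $x$ lie in the layer $j_n$. Comparing the polygons with their incircles and circumcircles gives
\[
\cos\tfrac\pi n\,\sinh(\xi_0+j_n\tau_n)\le\sinh\xi(x)\le\sinh(\xi_0+(j_n+1)\tau_n).
\]
So $j_n\tau_n\to\xi(x)-\xi_0$. As $|u_{n,j}(x)-x|=O(\vartheta_n)$ uniformly in $j$, we obtain $u_n(x)\to u_\infty(x)$. If $\xi(x)<\xi_0$, then $u_n(x)=x$ for large $n$. By the uniform Lipschitz bound, $u_n\to u_\infty$ uniformly and $\nabla u_n\to\nabla u_\infty$ weakly-$*$.

In the double cone,
\[
\nabla u_\infty=R_{S(\xi-\xi_0)}\bigl(\Id+S\,(x')^\perp\otimes\nabla\xi\bigr),\qquad (x')^\perp\cdot\nabla\xi=0,\qquad|x'|\,|\nabla\xi|=1 .
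\]
Thus $\nabla u_\infty\in K_\infty(\lambda)$ there. The norm is constant on $K_\infty(\lambda)$, so $|\nabla u_n|\to|\nabla u_\infty|$ almost everywhere. This upgrades the convergence to strong convergence in $L^2_{loc}$, and hence in every $L^p_{loc}$ with $p<\infty$.
\end{proof}

The map $u_\infty$ is a three-dimensional counterpart of the logarithmic spiral maps in \cite{ADD15,CDRZZ20}. Its wells have three distinct singular values. For the uniaxial wells, with singular values $r^{-1/6},r^{-1/6},r^{1/3}$ and $r>1$, Theorem \ref{thm:exist} excludes stress-free inclusions.

\section{Linearisation of the non-linear construction}\label{sec:lin}

The planar constructions survive geometric linearisation \cite[Section 3]{CDRZZ20}. The cubic inclusion does not. By \eqref{eq:Ub},
\[
U_b=\Id+bL+O(b^2),\qquad L=-\frac12\begin{pmatrix}0&0&1\\0&0&1\\1&1&0\end{pmatrix}.
\]

\begin{prop}
Let $w:\R^3\to\R^3$ be Lipschitz with compact support, and assume that $\frac12(\nabla w+\nabla w^T)\in\{0\}\cup\{PLP^T:P\in\Oc\}$ almost everywhere. Then $w=0$.
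\end{prop}

\begin{proof}
All admissible strains have zero diagonal. So $w_i$ is independent of $x_i$, and it has compact support.
\end{proof}

The existence of the inclusion is therefore a geometrically non-linear effect. This is visible in its shape. By Remark \ref{rmk:explicit}, $h/d_E=b/\sqrt{1+a^2}$. For small $b$ the inclusion is a thin plate whose aspect ratio is of the order of the transformation strain.

\section{Remarks on higher-dimensional constructions}\label{sec:high}

The existence statement of Theorem \ref{thm:exist} extends to every dimension $d\ge3$. The inclusion has the form $u(x',x_3)=(u'(x',x_3),x_3)$. On $\R^2\times\R^{d-2}$ define
\[
\tilde u(x',y):=\bigl(u'(x',\max_i|y_i|),\,y\bigr).
\]
This is a piecewise affine homeomorphism which equals the identity outside a bounded set. In a region where the maximum is attained by $\pm y_i$, the gradient $\nabla\tilde u$ is conjugate to $\nabla u\oplus\Id_{d-3}$ by a signed permutation matrix. Hence $\tilde u$ is a stress-free inclusion in $\R^d$ for the stretch tensor $U_b\oplus\Id_{d-3}$ and the symmetry group of the cube.

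\appendix

\section{Finite groups relating the wells}\label{app}

It remains to prove the lemma used in Proposition \ref{prop:finite}. We do not assume that $G$ contains any symmetry of the bipyramid.

\begin{lem}\label{lem:group}
In the situation of Proposition \ref{prop:nec}, let $h<\infty$, and suppose that $\Cc$ lies in one orbit of a finite group $G\subset O(3)$ acting by conjugation. Then $n=4$, and $\{(\det P)P:P\in G\}$ is contained in an octahedral group $\Gamma$ for which $e_3$ is a fourfold axis.
\end{lem}

\begin{proof}
The group $\{(\det P)P:P\in G\}\subset SO(3)$ has the same orbits as $G$. By the classification of finite rotation groups, it is contained in a finite rotation group $\Gamma$ which preserves a line, or is octahedral, or is icosahedral. Let $N:=\operatorname{lcm}(2,n)\ge4$ and $Q:=R_{2\pi/N}$. By (P3), $\Cc$ is invariant under conjugation by $Q$. For a unit vector $v$ let $H_v:=2v\otimes v-\Id$ be the half-turn about $v$. We use the following observation.
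\begin{itemize}
\item[($*$)] If $A\in\{R_\pi,Q\}$ and $A\notin\Gamma$, then every $C\in\Cc$ has a unit eigenvector $v=v(C)$ with $AH_v\in\Gamma$.
\end{itemize}
Indeed, $ACA^T=PCP^T$ for some $P\in\Gamma$. The rotation $A^TP\ne\Id$ commutes with $C$. By (P1) it is a half-turn about an eigenvector.

\emph{Step 1: $\Gamma$ preserves no line.} Suppose that it preserves $\R f$, where $|f|=1$. Then $f\cdot Cf$ is constant on $\Cc$. Averaging over the conjugates of $C$ by powers of $Q$ gives
\[
f\cdot Cf=\frac{1-f_3^2}2\tr C+\frac{3f_3^2-1}2C_{33}.
\]
So $f_3^2=1/3$ by (P2). Comparing $C$ with $R_\pi CR_\pi$ gives $f_3\,f'\cdot Ce_3=0$ for all $C\in\Cc$. Applied to $C$ and to $Q^TCQ$, this shows that $Ce_3$ is orthogonal to $f'$ and $Qf'$. Then $e_3$ is an eigenvector of $C$, contrary to (P1).

\emph{Step 2: $R_\pi\in\Gamma$.} Suppose not, and let $v(C)$ be given by ($*$) with $A=R_\pi$. The element $R_\pi H_v$ is a rotation about $e_3\times v$ by twice the angle between $v$ and $e_3$. By (P1) its order is at least three. Let $X$ be the set of horizontal axes of $\Gamma$ of order at least three. Then $e_3\times v(C)$ spans a line in $X$ for every $C$.

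Assume first that $X$ consists of a single line $\R f$. Then for every $C\in\Cc$, each of the $N/2$ lines $\R Q^jf$ is orthogonal to an eigenvector of $C$. Different lines require different eigenvectors, since no eigenvector is vertical. So $N\in\{4,6\}$. If $N=4$, two orthogonal eigenvectors $v,w$ satisfy $v'\cdot w'=0$. Then $v_3w_3=0$, contrary to (P1). If $N=6$, the horizontal parts of the three unit eigenvectors lie on three lines at mutual angles $\pi/3$. The identity $\sum v'\otimes v'=\diag(1,1,0)$ then forces $|v'|^2=2/3$ for each of them. Thus $C_{33}=\frac13\tr C$ for all $C\in\Cc$, contrary to (P2).

Hence $X$ contains at least two lines. In the octahedral group, any two axes of order at least three have a common normal of type $(1,0,0)$ or $(1,1,0)$, which is the axis of a half-turn in the group. In the icosahedral group, the plane normal to each of the $15$ twofold axes contains two fivefold and two threefold axes. This accounts for all $15$ pairs of fivefold axes, all $60$ mixed pairs, and $15$ of the $45$ pairs of threefold axes. The other $30$ are pairs of diagonals of the five inscribed cubes, which enclose the angle $\phi:=\arccos\frac13$.

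Since $R_\pi\notin\Gamma$, it follows that all lines in $X$ are threefold and that any two of them enclose the angle $\phi$. In particular $v(C)_3^2=1/4$ for all $C$. Fix $C$ and consider its eigenvectors $v:=v(C)$ and $w:=Q^Tv(QCQ^T)$. Either $w=\pm v$, or
\[
v'\cdot w'=-v_3w_3=\pm\tfrac13|v'||w'| .
\]
So the oriented angle from $v'$ to $w'$ lies in $\{0,\pm\phi\}+\pi\Z$. The same holds for the angle from $v'$ to $Qw'$, because both vectors are orthogonal to lines in $X$. Therefore $2\pi/N\in\{0,\pm\phi,\pm2\phi\}+\pi\Z$, and $|2\cos(2\pi/N)|\in\{2,\frac23,\frac{14}9\}$. This is impossible, since $2\cos(2\pi/N)$ is an algebraic integer in $[0,2)$.

\emph{Step 3: $Q\in\Gamma$.} Suppose not. For $C\in\Cc$ let $P=QH_v\in\Gamma$ be given by ($*$). Then $Q=PH_v$ and
\begin{equation}\label{eq:bis}
e_3+P^Te_3=e_3+H_ve_3=2v_3v\neq0 .
\end{equation}

Let $\Gamma$ be octahedral, and use its fourfold axes as a basis. By Step 2, $e_3=p/|p|$ for an integer vector $p$ with $|p|^2\in\{1,2\}$. By \eqref{eq:bis}, $v$ is parallel to an integer vector. So $H_v$ and $Q$ are rational matrices in this basis. The trace of $Q$ shows that $N\in\{4,6\}$. Its skew part shows that $\sin(2\pi/N)/|p|$ is rational. Hence $N=4$ and $|p|=1$. But then $Q\in\Gamma$, a contradiction.

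Let $\Gamma$ be icosahedral. By Step 2 we can complete $e_3$ to an orthonormal basis of twofold axes. In this basis all elements of $\Gamma$ have entries in $\Q(\sqrt5)$. By \eqref{eq:bis} so do $H_v$ and $Q$. Thus $e^{2\pi i/N}\in\Q(\sqrt5,i)$. This field has degree four and contains $i$, so it contains $4$, $8$ or $12$ roots of unity. It contains neither $\sqrt2$ nor $\sqrt3$, so their number is $4$. Hence $N=n=4$, and
\[
\tr P=2v\cdot Qv-\tr Q=2v_3^2-1=P_{33}.
\]
As the trace of a matrix of finite order, this number is an algebraic integer. Its modulus is less than one by (P1). Its Galois conjugate is an entry of a real orthogonal matrix, and so has modulus at most one. Its norm is therefore zero, which gives $v_3^2=1/2$.

This conclusion applies to both $C_E$ and $C_I$. By \eqref{eq:v3} and $\xi_E<\xi_I$, it forces $\sinh^2\xi_E=k$ and $\sinh^2\xi_I=1$. Consequently
\[
\sinh\tau=\sqrt{1+k}-\sqrt{2k}<\sqrt{1-k}<\sqrt{1-k^2},
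\]
which contradicts \eqref{eq:n4}.

\emph{Step 4: Conclusion.} The group $\Gamma$ is octahedral or icosahedral, and it contains the rotation $Q$ of even order $N\ge4$. So it is octahedral, $N=n=4$, and $e_3$ is a fourfold axis.
\end{proof}

\end{document}
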